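# Divisible Parts of Quotient Groups, Square, and Chang's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass showed that Irwin's question about divisible parts of quotients has a negative answer at $\aleph_\omega$ if $\square_{\aleph_\omega}$ holds, and an affirmative answer if Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$ holds. We prove, relative to a supercompact cardinal, that this Chang conjecture is consistent with GCH and square at every uncountable cardinal other than $\aleph_\omega$. We also prove that the affirmative answer is consistent with the same squares and the failure of every nontrivial Chang conjecture.

## Introduction

Suppose that $G$ is a reduced abelian group and that the divisible part $\operatorname{Div}(G/C)$ is countable whenever $C$ is a countable subgroup. Irwin asked whether $|\operatorname{Div}(G/K)|\le|K|$ must then hold for every infinite subgroup $K$.

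Blass [1] proved that it must if $|K|<\aleph_\omega$, and that the answer for $|K|=\aleph_\omega$ depends on set theory. He built a counterexample from $\square_{\aleph_\omega}$. In the other direction he used a compression principle, which he derived from Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$.

This paper concerns the territory between those two hypotheses. Could squares at other cardinals replace $\square_{\aleph_\omega}$ in the counterexample? Does the affirmative answer require Chang's conjecture, at least for some pair of cardinals? We answer both questions negatively. The last two lines of the table are new. They are consistency results relative to GCH and a cardinal $\delta$ that is $\delta^{+\omega+1}$-supercompact.

| Hypothesis | Irwin's question at $\aleph_\omega$ | Reference |
|---|---|---|
| $\square_{\aleph_\omega}$ | No | [1] |
| Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$ | Yes | [1] |
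| GCH, and $\square_\nu$ for all $\nu\ne\aleph_\omega$ | Consistently yes, with Chang's conjecture | Corollary 8 |
| $\square_\nu$ for all $\nu\neq\aleph_\omega$, and all Chang conjectures fail | Consistently yes | Theorem 10 |

The third line strengthens known results on the non-compactness of square. Cummings, Foreman and Magidor [3] showed that $\square_{\aleph_n}$ for all $n$ does not imply $\square_{\aleph_\omega}$. Krueger [11] showed that it does not even give a good scale on $\aleph_\omega$; see also [13]. Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$ excludes good scales [6], so Corollary 8 implies both results. The fourth line shows that Blass's implication from Chang's conjecture to compression cannot be reversed in ZFC.

Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$ was first proved consistent by Levinski, Magidor and Shelah [14]. Hayut [7] reduced the large cardinal hypothesis; see also [5]. We follow this work in collapsing a singular cardinal to $\omega$ and in finding a suitable one by contradiction. The recursion in Section 2 is modeled on Kunen's universal collapse [12] and uses Laver's forcing with terms.

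Our results are confined to compression at $\aleph_\omega$. They do not settle Blass's problem about all cardinalities simultaneously, nor the consistency of $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_2,\aleph_1)$ [15, Problem 5.2].

## 1. Background

Let $\kappa<\lambda$ be uncountable cardinals. We use two definitions from [1].

The *compression principle* $\mathrm{CP}(\lambda\to\kappa)$ says that every family $(X_\alpha)_{\alpha<\lambda}$ of countable subsets of $\kappa$ has an uncountable set of indices $Z$ for which $\bigcup_{\alpha\in Z}X_\alpha$ is countable. Families violating it are the $(\aleph_1,\aleph_1)$-sparse families of [10].

*Chang's conjecture for $(\lambda,\kappa)$* says that for every $F:\omega\times\lambda^{<\omega}\to\kappa$ there is an uncountable $Z\subseteq\lambda$ such that $F[\omega\times Z^{<\omega}]$ is countable. By a Chang conjecture we always mean a statement of this form.

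All the group theory we need is in the following result.

**Proposition 1** ([1], Propositions 7 and 8 and Theorem 10(1)). *Assume $\mathrm{CP}(\aleph_{\omega+1}\to\aleph_\omega)$. Let $G$ be a reduced abelian group such that $\operatorname{Div}(G/C)$ is countable for all countable subgroups $C$. Then $|\operatorname{Div}(G/K)|\le|K|$ for every infinite subgroup $K$ of cardinality less than $\aleph_{\omega\cdot2}$.*

We also quote two classical theorems.

**Proposition 2** (Engelking and Karłowicz [4]). *Suppose that $\delta$ and $\nu$ are infinite, $\nu^\delta=\nu$ and $\kappa\le2^\nu$. There is a family of $\nu$ functions from $\kappa$ to $\nu$ such that every partial function from $\kappa$ to $\nu$ of size at most $\delta$ is contained in one of them.*

**Proposition 3** (Jensen [9], relativized). *If $V=L[A]$ and $A$ is a subset of an uncountable cardinal $\lambda$, then $2^\nu=\nu^+$ and $\square_\nu$ hold for every cardinal $\nu\ge\lambda$.*

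We call a poset *$\nu$-strategically closed* if, in the game of building a descending sequence of length $\nu+1$, the player who moves at even stages, including limits, has a strategy that always supplies a move. Such a poset adds no $\nu$-sequences of ordinals. Products with full support preserve the property.

For regular uncountable $\nu$, let $\mathbb S(\nu)$ be Jensen's poset for adding $\square_\nu$. Besides the empty condition, it consists of the sequences
$$(C_\xi:\xi\le\eta,\ \xi\text{ a limit ordinal}),$$
where $\eta<\nu^+$ is a limit ordinal, each $C_\xi$ is closed and cofinal in $\xi$ of order type at most $\nu$, and $C_\zeta=C_\xi\cap\zeta$ whenever $\zeta$ is a limit point of $C_\xi$. The order is end-extension.

**Proposition 4.** *The poset $\mathbb S(\nu)$ is a subset of $H(\nu^+)$, is $\nu$-strategically closed, and forces $\square_\nu$. Every countable directed subset of $\mathbb S(\nu)$ has a lower bound.*

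*Proof.* For the first sentence see [2, Section 6]. Compatible conditions are comparable, so a directed set is a chain. If a countable chain has no longest member, its lengths have a supremum $\eta$ of cofinality $\omega$. Take its union, and let $C_\eta$ be any cofinal subset of $\eta$ of order type $\omega$. ∎

## 2. Some Forcing Constructions

We assume GCH throughout this section. The first proposition is standard.

**Proposition 5.** *Let $\rho$ be regular and uncountable. For each $n<\omega$, let $\mathbb Q_n$ be a $\rho^{+n}$-strategically closed poset of size at most $\rho^{+n+1}$. Then the full product $\prod_n\mathbb Q_n$ adds no $\rho$-sequences of ordinals and preserves cardinals and GCH.*

*Proof.* Fix $n$. The tail $\prod_{m\ge n}\mathbb Q_m$ adds no $\rho^{+n}$-sequences of ordinals, and the remaining factor has size at most $\rho^{+n}$. The case $n=0$ gives the first assertion.

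By forcing with the tail first, we see that every regular cardinal above $\rho^{+n}$ retains cofinality above $\rho^{+n}$. We also see that every subset of $\rho^{+n}$ has a nice name over the small factor, with that name in the ground model. So cardinals and GCH below $\rho^{+\omega}$ are preserved.

If $\rho^{+\omega+1}$ were collapsed, its new cofinality would be at most some $\rho^{+n}$, which we have excluded. As $\rho^{+\omega}$ remains a strong limit and no $\omega$-sequences are added, GCH still holds at $\rho^{+\omega}$. The whole product has size at most $\rho^{+\omega+1}$, which takes care of larger cardinals. ∎

We now define posets $\mathbb T_\rho$, $\mathbb C_\rho$ and $\mathbb P_{\sigma\rho}$, for inaccessible $\sigma<\rho$, by recursion on $\rho$. The poset $\mathbb C_\rho$ will collapse $\rho^{+\omega}$ to $\omega$. Before doing so, it chooses a generic set of terms for square conditions, for all possible earlier collapses at once.

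Suppose $\mathbb C_\sigma\in V_\rho$ has been defined for every inaccessible $\sigma<\rho$. Put
$$\mathbb P_{\sigma\rho}=\mathbb C_\sigma*\operatorname{Col}(\omega_1,{<}\rho)*\mathbb S(\aleph_1).$$
Each iterand, including the meaning of $\omega_1$, is computed in the preceding extension. The first two steps have the $\rho$-chain condition and make $\rho=\aleph_2$. We may therefore use only names in $V_\rho$, so that $\mathbb P_{\sigma\rho}\subseteq V_\rho$.

For $n<\omega$, let $\mathbb T_{\rho,n}$ consist of the functions $a$ that assign to each inaccessible $\sigma<\rho$ a $\mathbb P_{\sigma\rho}$-name $a(\sigma)\in H(\rho^{+n+1})$ for an element of $\mathbb S(\rho^{+n})$. Order them by
$$a'\le a\iff\ \Vdash_{\mathbb P_{\sigma\rho}}a'(\sigma)\le a(\sigma)\ \text{ for every }\sigma .$$
Because $\mathbb P_{\sigma\rho}\subseteq V_\rho$, every name for an element of $\mathbb S(\rho^{+n})$ is equivalent to one in $H(\rho^{+n+1})$. Finally, put
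$$\mathbb T_\rho=\prod_{n<\omega}\mathbb T_{\rho,n},\qquad
\mathbb C_\rho=\mathbb T_\rho*\operatorname{Add}(\rho^+,\rho^{+\omega})*\operatorname{Col}(\omega,\rho^{+\omega}).$$
The product has full support. The middle iterand adds $\rho^{+\omega}$ Cohen subsets of $\rho^+$.

**Proposition 6.** *Let $\sigma<\rho$ be inaccessible.*

1. *The first two steps of $\mathbb C_\sigma$ preserve cardinals and force $2^\sigma=\sigma^+$ and $2^{\sigma^+}\ge\sigma^{+\omega}$.*
2. *The poset $\mathbb P_{\sigma\rho}$ forces GCH, makes $\sigma^{+\omega+1}$ into $\aleph_1$, and makes $\rho^{+n}$ into $\aleph_{n+2}$ for every $n$.*
3. *In the extension by $\mathbb P_{\sigma\rho}$, the full product $\mathbb S=\prod_{n<\omega}\mathbb S(\aleph_{n+2})$ adds no countable sequences of ordinals and preserves cardinals and GCH. After it, $\square_{\aleph_n}$ holds for all $n\ge1$.*

*Proof.* Argue by induction on $\sigma$. The poset $\mathbb T_{\sigma,n}$ has size at most $\sigma^{+n+1}$. It is $\sigma^{+n}$-strategically closed: in each coordinate, follow a name for the strategy given by Proposition 4, using the maximal principle to name each move.

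By Proposition 5, $\mathbb T_\sigma$ preserves cardinals and GCH. The Cohen forcing that follows is therefore $\sigma^+$-closed and has the $\sigma^{++}$-chain condition. This proves (1).

The last step of $\mathbb C_\sigma$ makes $\sigma^{+\omega+1}$ into $\aleph_1$. The Lévy collapse then makes $\rho$ into $\aleph_2$ and gives GCH. The poset $\mathbb S(\aleph_1)$ has size $\aleph_2$ and adds no $\omega_1$-sequences, so it preserves cardinals and GCH. This proves (2).

Part (3) follows from Propositions 4 and 5, since a square sequence remains one in any extension with the same cardinals. ∎

For $t\in\mathbb T_\rho$, write $t^\sigma$ for the $\mathbb P_{\sigma\rho}$-name of the condition $(t(n)(\sigma))_{n<\omega}$ in $\mathbb S$. We shall use the following observation twice.

> (D) If for each $\sigma$ we are given a $\mathbb P_{\sigma\rho}$-name $\dot D^\sigma$ for a dense subset of $\mathbb S$, then the set of $t$ such that $\Vdash t^\sigma\in\dot D^\sigma$ for all $\sigma$ is dense in $\mathbb T_\rho$.

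Indeed, given $t$, choose for each $\sigma$ a name for an extension of $t^\sigma$ in $\dot D^\sigma$, and split that name into its coordinates.

## 3. Chang's Conjecture with Square Everywhere Else

We shall force a strengthening of Chang's conjecture. Its extra clause is needed in Section 4.

> $(*)$ Let $F:\omega\times\aleph_{\omega+1}^{<\omega}\to\aleph_\omega$. For each $\alpha<\aleph_{\omega+1}$, let $\ell_\alpha$ be a countable partial function from $\aleph_\omega$ to $\omega$. Then there is an uncountable $Z\subseteq\aleph_{\omega+1}$ such that $F[\omega\times Z^{<\omega}]$ is countable and $\bigcup_{\alpha\in Z}\ell_\alpha$ is a function.

**Theorem 7.** *Assume GCH, and let $\delta$ be $\delta^{+\omega+1}$-supercompact. For some inaccessible $\sigma<\delta$, some condition in $\mathbb P_{\sigma\delta}*\mathbb S$ forces $(*)$. Hence some generic extension satisfies GCH, $(*)$, and $\square_{\aleph_n}$ for all $n\geq1$.*

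*Proof.* Put $\kappa=\delta^{+\omega}$ and $\lambda=\kappa^+$. Let $\sigma$ range over the inaccessibles below $\delta$, and abbreviate $\mathbb P_{\sigma\delta}$ to $\mathbb P_\sigma$. Each $\mathbb P_\sigma*\mathbb S$ makes $\kappa$ into $\aleph_\omega$ and $\lambda$ into $\aleph_{\omega+1}$.

Suppose the theorem is false. For every $\sigma$, choose names $\dot F^\sigma$ and $(\dot\ell^\sigma_\alpha)_{\alpha<\lambda}$ that the trivial condition of $\mathbb P_\sigma*\mathbb S$ forces to be a counterexample to $(*)$.

Let $j:V\to M$ have critical point $\delta$, with $j(\delta)>\lambda$ and ${}^\lambda M\subseteq M$. Then $M$ computes $\mathbb T_\delta$ correctly. Also, $M$ contains the restriction of $j$ to any subset of $H(\lambda)$.

Let $G$ be generic over $V$ for $(\mathbb P_{\delta,j(\delta)})^M$. Write $H$ for its $\mathbb T_\delta$ part and $E$ for the Cohen part that follows. By Proposition 6 applied in $M$, the ordinal $\kappa$ is countable in $M[G]$, and $\lambda$ is $\omega_1^{M[G]}$.

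Let $\mathbb S^*$ be the product $\mathbb S$ as computed in $M[G]$. Apply $j$ to our sequence of counterexamples, take its entry at $\delta$, and interpret that entry by $G$. This gives $\mathbb S^*$-names $\dot F$ and $(\dot\ell_\beta)_{\beta<j(\lambda)}$, forced over $M[G]$ to violate $(*)$. We shall find a condition forcing that they do not.

*A master condition.* For $t\in\mathbb T_\delta$, let $t^*\in\mathbb S^*$ be the interpretation by $G$ of $j(t)^\delta$. The map $t\mapsto t^*$ preserves order and belongs to $M[G]$. Moreover, $t^*(n)$ depends only on $t(n)$, which ranges over a set of $V$-cardinality less than $\kappa$. Thus, for each $n$,
$$\{t^*(n):t\in H\}$$
is a countable directed set in $M[G]$. By Proposition 4 it has a lower bound $s(n)$. Choosing these bounds in $M[G]$, we obtain $s\in\mathbb S^*$ with $s\le t^*$ for every $t\in H$.

*The values of $\dot F$.* In $V$, let $\mathcal W$ be the set of sequences $w=(w^\sigma)_\sigma$ with the following property: for some $m<\omega$, every $w^\sigma$ is a partial function from $\mathbb P_\sigma$ to $\delta^{+m}$ taking equal values at compatible conditions. By GCH, $|\mathcal W|\le\kappa$.

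For $w\in\mathcal W$, the function $j(w)^\delta$ takes at most one value on $G$. Let $Y$ be the set of all values obtained in this way. Then $Y$ belongs to $M[G]$ and is countable there.

Fix $u\in\omega\times\lambda^{<\omega}$. By (D), there are $t\in H$ and a sequence $(\dot v^\sigma)_\sigma\in V$ of $\mathbb P_\sigma$-names for ordinals below $\kappa$ such that, for every $\sigma$,
$$(1,t^\sigma)\Vdash\dot F^\sigma(u)=\dot v^\sigma .$$
Apply $j$ and take the entry at $\delta$. It follows that $t^*$, and hence $s$, forces $\dot F(j(u))=v$, where $v$ is the interpretation by $G$ of the corresponding name.

Since $j(\kappa)=\sup_m j(\delta^{+m})$, there is an $m$ with $v<j(\delta^{+m})$. For this $m$, define in $V$
$$w^\sigma=\{(p,\xi)\in\mathbb P_\sigma\times\delta^{+m}:p\Vdash\dot v^\sigma=\xi\}.$$
Then $w\in\mathcal W$, and $j(w)^\delta$ takes the value $v$ on $G$. So $v\in Y$. As $u$ was arbitrary,
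$$s\Vdash\dot F\bigl[\omega\times(j[\lambda])^{<\omega}\bigr]\subseteq Y.\tag{1}$$

*The partial functions.* Fix $\alpha<\lambda$. Since $\mathbb S$ adds no countable sequences, (D) gives a dense set $D_\alpha$ of conditions $t\in\mathbb T_\delta$ for which there are $\mathbb P_\sigma$-names $\dot h^\sigma$ satisfying
$$(1,t^\sigma)\Vdash\dot\ell^\sigma_\alpha=\dot h^\sigma\quad\text{for every }\sigma.$$
In $V$, choose such names for each pair $(\alpha,t)$ with $t\in D_\alpha$.

We code these names by a partial function $e_{\alpha,t}$ on $\kappa$. Its domain is the set of $\xi$ that some condition in some $\mathbb P_\sigma$ forces into the domain of $\dot h^\sigma$. For such $\xi$, put
$$e_{\alpha,t}(\xi)=\{(\sigma,p,k):p\Vdash_{\mathbb P_\sigma}\dot h^\sigma(\xi)=k\}.$$
Each $\dot h^\sigma$ names a countable set and $|\mathbb P_\sigma|\le\delta$, so $e_{\alpha,t}$ has size at most $\delta$. Its values lie in $\mathcal P(V_\delta)$, which has size $\delta^+$. The map $(\alpha,t)\mapsto e_{\alpha,t}$ belongs to $M$ by closure under $\lambda$-sequences.

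In $M[H]$, choose $t_\alpha\in D_\alpha\cap H$ for each $\alpha$, and put $e_\alpha=e_{\alpha,t_\alpha}$. Write $\dot h^\sigma_\alpha$ for the associated names.

By Proposition 6(1), Proposition 2 applies in $M[H][E]$ with $\nu=\delta^+$. As $\lambda$ is regular there, some $I\subseteq\lambda$ in $M[H][E]$ has size $\lambda$ and is such that the functions $e_\alpha$, for $\alpha\in I$, are pairwise compatible.

Let $\alpha,\beta\in I$. Suppose a condition $p\in\mathbb P_\sigma$ forces both $\dot h^\sigma_\alpha(\xi)=k$ and $\dot h^\sigma_\beta(\xi)=k'$. Then $\xi$ lies in the domains of both codes, so
$$(\sigma,p,k)\in e_\alpha(\xi)=e_\beta(\xi).$$
Hence $k=k'$. Thus it is true in $V$ that every $\mathbb P_\sigma$ forces $\dot h^\sigma_\alpha$ and $\dot h^\sigma_\beta$ to be compatible. Apply $j$ to this statement and use $s\le t_\alpha^*,t_\beta^*$. Doing so for each pair from $I$ gives
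$$s\Vdash\bigcup_{\alpha\in I}\dot\ell_{j(\alpha)}\text{ is a function}.\tag{2}$$

The set $Z=j[I]$ belongs to $M[G]$ and has order type $\lambda=\omega_1^{M[G]}$. It stays uncountable after forcing with $\mathbb S^*$. By (1) and (2), $s$ forces that $Z$ satisfies the conclusion of $(*)$ for $\dot F$ and $(\dot\ell_\beta)$. This is the desired contradiction. ∎

**Corollary 8.** *If the hypothesis of Theorem 7 is consistent, then so is ZFC together with GCH, Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$, and $\square_\nu$ for every uncountable cardinal $\nu\ne\aleph_\omega$.*

*Proof.* Work in the extension given by Theorem 7. By GCH, some $A\subseteq\aleph_{\omega+1}$ codes $H(\aleph_{\omega+1})$.

The model $L[A]$ has the same $H(\aleph_{\omega+1})$. It therefore has the same cardinals up to $\aleph_{\omega+1}$, contains the square sequences at the $\aleph_n$, and satisfies GCH up to and including $\aleph_\omega$. Proposition 3 gives GCH and square at all larger cardinals.

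A set $Z$ witnessing Chang's conjecture for a given $F$ can be taken to have size $\aleph_1$. It then lies in $H(\aleph_{\omega+1})$, as does an enumeration of its countable image. So Chang's conjecture also holds in $L[A]$. ∎

Together with Proposition 1, this establishes the third line of the table.

## 4. A Kurepa Tree That Preserves Compression

A Kurepa tree with many branches refutes many Chang conjectures. We show that under $(*)$ such a tree can be added while compression survives. In this section $\kappa=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$.

We use a version of Stewart's forcing; see [8]. A condition in $\mathbb K$ is a pair $(T,b)$ such that, for some $\eta<\omega_1$:

- $T$ is a nonempty countable set of binary sequences of length at most $\eta$, closed under initial segments;
- every member of $T$ has an extension in $T$ of length $\eta$;
- $b$ is a countable partial function from $\lambda$ to the top level of $T$.

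We do not require $b$ to be one-to-one. We put $(T',b')\le(T,b)$ if $T'$ end-extends $T$ and $b'(i)$ is defined and extends $b(i)$ for every $i\in\operatorname{dom}b$.

This poset is countably closed. If the heights in a descending sequence are eventually constant, take the union of a tail. Otherwise, take the union of the trees and add a top level. That level should contain the limits of the sequences $b_n(i)$ and one cofinal branch through each node.

Under CH there are only $\aleph_1$ possible trees $T$, and the $\Delta$-system lemma gives the $\aleph_2$-chain condition. By density, the generic tree has height $\omega_1$, countable levels, and $\lambda$ distinct cofinal branches.

**Proposition 9.** *Assume CH and $(*)$. Then $\mathbb K$ forces $\mathrm{CP}(\aleph_{\omega+1}\to\aleph_\omega)$.*

*Proof.* Let $p$ force that $(\dot X_\alpha)_{\alpha<\lambda}$ is a family of countable subsets of $\kappa$. For each $\alpha$, choose $p_\alpha=(T_\alpha,b_\alpha)\le p$ forcing $\dot X_\alpha$ to equal a ground model set $X_\alpha$.

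If $\alpha$ has cofinality $\omega_1$, then $\operatorname{dom}(b_\alpha)\cap\alpha$ is bounded in $\alpha$. By CH and Fodor's lemma, and after intersecting with a club, we obtain a set $S\subseteq\lambda$ of size $\lambda$, a tree $T$ and an ordinal $\gamma<\lambda$ such that:

1. $T_\alpha=T$ for all $\alpha\in S$;
2. the sets $\operatorname{dom}(b_\alpha)\setminus\gamma$, for $\alpha\in S$, are pairwise disjoint;
3. all branch indices used by $p$ are below $\gamma$.

Identify $\gamma$ with a subset of $\kappa$, the top level of $T$ with a subset of $\omega$, and $S$ with $\lambda$. Apply $(*)$ with $\ell_\alpha=b_\alpha\restriction\gamma$ and with an $F$ whose values $F(k,\langle\alpha\rangle)$, for $k<\omega$, cover $X_\alpha\cup\operatorname{dom}\ell_\alpha$.

We get an uncountable $Z\subseteq S$ such that $Y=\bigcup_{\alpha\in Z}X_\alpha$ is countable and $\ell=\bigcup_{\alpha\in Z}\ell_\alpha$ is a countable function. Then $q=(T,\ell)$ is a condition, and $q\le p$ by (1) and (3).

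Let $r=(T',b')\le q$. By (2), for all but countably many $\alpha\in Z$ the set $\operatorname{dom}(b_\alpha)\setminus\gamma$ is disjoint from $\operatorname{dom}b'$. For each such $\alpha$, the conditions $r$ and $p_\alpha$ are compatible. Below $\gamma$, the branches of $r$ already extend those of $p_\alpha$. For each remaining index $i$ of $b_\alpha$, choose an extension of $b_\alpha(i)$ on the top level of $T'$ and add it to $b'$.

Consequently $q$ forces that the set of $\alpha\in Z$ with $p_\alpha$ in the generic filter is not contained in any countable set of the ground model. As $\mathbb K$ adds no countable sets of ordinals, this set is uncountable. For each $\alpha$ in it, $\dot X_\alpha$ is interpreted as a subset of $Y$. ∎

## 5. Compression Without Any Chang Conjecture

The tree of the preceding section refutes Chang's conjecture for $(\lambda',\kappa')$ whenever $\lambda'\le\aleph_{\omega+1}$. Passing to an inner model will dispose of the other pairs.

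**Theorem 10.** *If the hypothesis of Theorem 7 is consistent, then so is ZFC together with CH and all of the following.*

1. *$\mathrm{CP}(\aleph_{\omega+1}\to\aleph_\omega)$ holds. Hence Irwin's question has an affirmative answer for every infinite $K$ of cardinality less than $\aleph_{\omega\cdot2}$.*
2. *$\square_\nu$ holds for every uncountable cardinal $\nu\ne\aleph_\omega$.*
3. *Chang's conjecture for $(\lambda',\kappa')$ fails for all uncountable cardinals $\kappa'<\lambda'$.*

*Proof.* Let $W$ be the extension by $\mathbb P_{\sigma\delta}*\mathbb S$ given by Theorem 7, and let $W'$ be an extension of $W$ by $\mathbb K$. These models have the same cardinals and the same countable sets of ordinals. Write $\lambda$ for their $\aleph_{\omega+1}$.

Every bounded subset $a$ of $\omega_1$ in $W'$ already belongs to the extension by $\mathbb C_\sigma$. That extension has the same $\omega_1$, and $\delta$ is measurable in it. So $a^\#$ exists, and
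$$\omega_1\text{ is inaccessible in }L[a].\tag{3}$$

In $W'$, choose $A\subseteq\lambda$ coding $H(\lambda)^W$, the generic tree, and its sequence of $\lambda$ branches. If $L[A]$ has no inaccessible cardinal, let $N=L[A]$. Otherwise let $N=L_\Omega[A]$, where $\Omega$ is its least inaccessible.

Then $N$ satisfies ZFC and CH and has the same cardinals up to $\lambda$ as $W'$. It contains the square sequences at the $\aleph_n$, so Proposition 3 gives part (2). The same proposition gives GCH from $\lambda$ on. Thus $N$ has no weakly inaccessible cardinal.

For part (1), consider a family in $N$ of $\lambda$ countable subsets of $\aleph_\omega$. By Proposition 9, some countable $Y\subseteq\aleph_\omega$ in $W'$ includes the sets at uncountably many indices. Both $Y$ and an enumeration of it belong to $H(\lambda)^W\subseteq N$. So compression holds in $N$, and Proposition 1 gives the statement about groups.

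For part (3), work in $N$ and suppose that Chang's conjecture holds for $(\lambda',\kappa')$. Let $\theta$ be a successor cardinal above both $\lambda'$ and $\lambda$. Chang's conjecture then also holds for $(\theta,\aleph_1)$.

Apply it to the Skolem functions of $L_\theta[A]=H(\theta)$, with $A$, $\lambda$, the tree and its branch sequence as parameters, replacing values outside $\omega_1$ by $0$. Taking the hull of the resulting set gives an elementary submodel $X$ containing these parameters, such that $X\cap\theta$ is uncountable and $X\cap\omega_1$ is a countable ordinal $\beta$.

Any two branches with distinct indices in $X$ split below $\beta$. They therefore pass through distinct nodes at level $\beta$. That level is countable, so $X\cap\lambda$ is countable.

By condensation, $X$ collapses to some $L_\eta[a]$, where $a$ is a bounded subset of $\omega_1$ and $\eta\ge\omega_1$. There are two cases.

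- If $\eta=\omega_1$, then by (3) the model $L_\eta[a]$ has no largest cardinal. But $H(\theta)$ has one, since $\theta$ is a successor.
- If $\eta>\omega_1$, then by (3) the model $L_\eta[a]$ has a weakly inaccessible cardinal. But $H(\theta)$ has none, by the choice of $N$.

Each case contradicts elementarity. ∎

## References

1. A. Blass, *On the divisible parts of quotient groups*, in Abelian Group Theory and Related Topics, Contemp. Math. 171, Amer. Math. Soc., 1994.
2. J. Cummings, M. Foreman and M. Magidor, *Squares, scales and stationary reflection*, J. Math. Log. 1 (2001).
3. J. Cummings, M. Foreman and M. Magidor, *The non-compactness of square*, J. Symbolic Logic 68 (2003).
4. R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965).
5. M. Eskew and Y. Hayut, *On the consistency of local and global versions of Chang's Conjecture*, Trans. Amer. Math. Soc. 370 (2018).
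6. M. Foreman and M. Magidor, *A very weak square principle*, J. Symbolic Logic 62 (1997).
7. Y. Hayut, *Magidor–Malitz reflection*, Arch. Math. Logic 56 (2017).
8. T. Jech, *Trees*, J. Symbolic Logic 36 (1971).
9. R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972).
10. M. Kojman, D. Milovich and S. Spadaro, *Noetherian type in topological products*, Israel J. Math. 202 (2014).
11. J. Krueger, *Namba forcing and no good scale*, J. Symbolic Logic 78 (2013).
12. K. Kunen, *Saturated ideals*, J. Symbolic Logic 43 (1978).
13. M. Levine and H. Mildenberger, *Good scales and non-compactness of squares*, arXiv:2412.16071.
14. J.-P. Levinski, M. Magidor and S. Shelah, *Chang's conjecture for $\aleph_\omega$*, Israel J. Math. 69 (1990).
15. A. Sharon and M. Viale, *Some consequences of reflection on the approachability ideal*, Trans. Amer. Math. Soc. 362 (2010).
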